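\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\baselinestretch}{1.15}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{{\sc A Short Proof of Bootstrap Validity\\ in Two-Sample Testing for Functional Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the consistency results of Paparoditis \& Sapatinas (2014) for bootstrap tests of the equality of two mean functions or two covariance operators. Each of their six statistics is, up to a negligible error, the squared norm of a sum of independent terms. The Laplace transform of such a squared norm is a Gaussian average of one-dimensional characteristic functions, and a Taylor expansion gives a dimension-free bound for it. This one bound yields the null limit and the bootstrap limit of all six statistics. The proof uses no central limit theorem, no tightness or coupling argument in function space, and no rate of convergence for eigenfunctions. It needs only fourth moments and gives almost sure convergence. Two nondegeneracy conditions, implicit in the original work, are stated explicitly, and an example shows that they cannot be omitted.

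\medskip
\noindent{\em Some key words:} {\sc Bootstrap; Covariance Operator; Functional Data; Laplace Transform; Mean Function; Two-sample Problem.}
\end{abstract}

\section{{\sc Introduction}}

Two samples of curves are commonly compared through their mean functions or their covariance operators; see, e.g., Ramsay \& Silverman (2005) and Horv\'ath \& Kokoszka (2012). Tests for mean functions have been studied by Benko {\em et al.} (2009) and Horv\'ath \& Kokoszka (2012, Chapter 5). For covariance operators, Panaretos {\em et al.} (2010) and Fremdt {\em et al.} (2013) have used projections on functional principal components, while Boente {\em et al.} (2014) have used the Hilbert--Schmidt distance.

\medskip

To calibrate these tests, Paparoditis \& Sapatinas (2014), henceforth PS, have proposed resampling the residual curves so that the bootstrap samples obey the null hypothesis; see also Paparoditis \& Sapatinas (2016). Their main result, stated as Theorems 3.1--3.5 of PS, is that this procedure consistently estimates the null distributions of six statistics. The proof consists of three lemmas and five separate arguments. It relies on a central limit theorem for triangular arrays in Hilbert space (see Politis \& Romano (1994)), on root-$N$ bounds for bootstrap eigenfunctions, and on the null limit theorems of the papers cited above.

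\medskip

Other routes to bootstrap validity in Hilbert space are available. One can use the bootstrap theorem for empirical processes of Gin\'e \& Zinn (1990); see also Gonz\'alez-Rodr\'{\i}guez \& Colubi (2017). One can combine the Hilbert space central limit theorem with a coupling in the Mallows metric, following Bickel \& Freedman (1981); see, e.g., Dehling {\em et al.} (2015). Both routes first establish weak convergence of an infinite-dimensional random element. Norms have also been treated directly, by Pouzo (2015) through Lindeberg interpolation and by Chakraborty \& Das (2026) through Stein's method. These two papers obtain quantitative bounds, at the price of smoothing arguments and higher moments.

\medskip

We prove all five theorems of PS, together with the null limits they require, from one elementary inequality (Lemma~\ref{le:laplace}) and the law of large numbers. The starting point is the identity
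\begin{equation}\label{eq:gauss}
e^{-\|x\|^2/2}=\EE\, e^{\ii\la g,x\ra},\qquad x\in\RR^d,\quad g\sim N(0,I_d).
\end{equation}
If $x$ is a sum of independent vectors then, for fixed $g$, the exponent on the right is a sum of independent scalars. The error in the usual expansion of its characteristic function, once averaged over $g$, does not involve $d$. Infinite dimension therefore causes no extra work.

\medskip

The ingredients are classical. Identity (\ref{eq:gauss}) was used by Schoenberg (1938) in the study of positive definite functions on Hilbert space, and it appears in standard proofs of Sazonov's theorem. The comparison of characteristic functions factor by factor is the textbook proof of Lindeberg's theorem; see Billingsley (1995, Section 27). The bound on the largest residual is a familiar step in the analysis of the bootstrap for a scalar mean. Our contribution is to combine these devices into a single argument for the results of PS.

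\medskip

Section~\ref{sec:method} recalls the model and the resampling schemes, and Section~\ref{sec:valid} states the results. Section~\ref{sec:ex} contains two examples concerning the hypotheses, and Section~\ref{sec:conc} concludes. The complete proof is in the Appendix.

\section{{\sc The Bootstrap Methodology}}\label{sec:method}

\subsection{\sc Model and Assumptions}\label{sec:model}

The curves take values in ${\mathcal H}=L^2([0,1])$, or in any real separable Hilbert space. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of every Hilbert space that occurs. For operators, these are the Hilbert--Schmidt inner product and norm. The adjoint of $A$ is $A^T$, and $(u\otimes v)w=\la v,w\ra u$, so that $\|u\otimes v\|=\|u\|\|v\|$. A square integrable random element $Y$ has
\begin{equation}\label{eq:cov}
\Cov(Y)=\EE[Y\otimes Y]-\EE Y\otimes\EE Y,\qquad \tr\Cov(Y)=\EE\|Y\|^2-\|\EE Y\|^2 .
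\end{equation}
If $V$ is a nonnegative trace class operator with eigenvalues $v_k$, we put $Q(V)=\sum_k v_kg_k^2$, where the $g_k$ are independent standard normal variables.

\medskip

The data ${\bf X}_N$ are
\[
X_{i,j}=\mu_i+\epsilon_{i,j},\qquad i=1,2,\quad j=1,\ldots,n_i,\quad N=n_1+n_2 .
\]
The errors $\epsilon_{i,j}$, $i=1,2$, $j\ge1$, are independent, and $\epsilon_{i,j}$ has law $P_i$, with mean zero and $\EE\|\epsilon_{i,j}\|^4<\infty$. Limits are taken as $N\to\infty$ with $n_1/N\to\theta\in(0,1)$.

\medskip

Let $P_0=\theta P_1+(1-\theta)P_2$. For $i=0,1,2$, let $\epsilon_i$ have law $P_i$, and put $\cC_i=\Cov(\epsilon_i)$ and $\cB_i=\Cov(\epsilon_i\otimes\epsilon_i)$. Further, let
\[
\cZ=(1-\theta)\cC_1+\theta\cC_2,\qquad \cB=(1-\theta)\cB_1+\theta\cB_2 .
\]
By (\ref{eq:cov}), $\cC_0=\theta\cC_1+(1-\theta)\cC_2$ and
\begin{equation}\label{eq:B0}
\cB_0=\theta\cB_1+(1-\theta)\cB_2+\theta(1-\theta)(\cC_1-\cC_2)\otimes(\cC_1-\cC_2)\ \ge\ \min(\theta,1-\theta)\,\cB .
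\end{equation}
Denote the eigenvalues and orthonormal eigenfunctions of $\cC_0$ by $(\lambda_k,\varphi_k)$ and those of $\cZ$ by $(\tau_k,\psi_k)$, with the eigenvalues in decreasing order. As in PS, whenever a statistic uses $p$ principal components, we assume that $\lambda_1>\cdots>\lambda_{p+1}$ in the covariance problem and that $\tau_1>\cdots>\tau_{p+1}$ in the mean problem.

\subsection{\sc The Resampling Procedures}

Let $\ol X_i$ be the mean of the $i$-th sample, $\ol X$ the mean of all $N$ curves, and $\wh\epsilon_{i,j}=X_{i,j}-\ol X_i$ the residuals. The two schemes of PS are as follows. In both, the draws are independent given the data.

\medskip
\noindent{\bf Covariance problem,} $H_0:\cC_1=\cC_2$. Set $X^*_{i,j}=\ol X_i+\epsilon^*_{i,j}$, with $\epsilon^*_{i,j}$ drawn uniformly from all $N$ residuals.

\medskip
\noindent{\bf Mean problem,} $H_0:\mu_1=\mu_2$. Set $X^+_{i,j}=\ol X+\epsilon^+_{i,j}$, with $\epsilon^+_{i,j}$ drawn uniformly from the $n_i$ residuals of the $i$-th sample.

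\medskip
\noindent For a test statistic $R_N$, we write $R_N^{\rm boot}$ for its value on the bootstrap curves of the relevant scheme. All estimators that enter $R_N$ are recomputed from these curves.

\section{{\sc Bootstrap Validity}}\label{sec:valid}

\subsection{\sc Test Statistics}

Put $\kappa_N=n_1n_2/N$ and
\[
\wh\cC_i=\frac1{n_i}\sum_{j=1}^{n_i}\wh\epsilon_{i,j}\otimes\wh\epsilon_{i,j},\qquad
\wh\cB_i=\frac1{n_i}\sum_{j=1}^{n_i}(\wh\epsilon_{i,j}\otimes\wh\epsilon_{i,j})\otimes(\wh\epsilon_{i,j}\otimes\wh\epsilon_{i,j})-\wh\cC_i\otimes\wh\cC_i ,
\]
\[
\wh\cC_0=\frac{n_1\wh\cC_1+n_2\wh\cC_2}{N},\qquad
\wh\cZ=\frac{n_2\wh\cC_1+n_1\wh\cC_2}{N},\qquad
\wh\cB=\frac{n_2\wh\cB_1+n_1\wh\cB_2}{N}.
\]
Let $(\wh\lambda_k,\wh\varphi_k)$ and $(\wh\tau_k,\wh\psi_k)$ be the ordered eigenpairs of $\wh\cC_0$ and $\wh\cZ$. For a Hilbert--Schmidt operator $u$, let $\Pi u=(\la u,\varphi_r\otimes\varphi_m\ra)_{1\le m\le r\le p}$, and define $\wh\Pi$ in the same way from the $\wh\varphi_k$. Put
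\[
L=\Pi\cB\Pi^T,\qquad L_0=\Pi\cB_0\Pi^T,\qquad \wh L=\wh\Pi\wh\cB\wh\Pi^T .
\]
The matrix $\wh L$ is the covariance estimator used by Fremdt {\em et al.} (2013) and by PS.

\medskip

In the covariance problem, let $D_N=\kappa_N^{1/2}(\wh\cC_1-\wh\cC_2)$. The statistics are
\[
T_N=\frac{N}{\kappa_N}\|D_N\|^2,\qquad
T^{(G)}_{p,N}=\sum_{r,m=1}^p\frac{\la D_N,\wh\varphi_r\otimes\wh\varphi_m\ra^2}{2\wh\lambda_r\wh\lambda_m},\qquad
T_{p,N}=\|\wh L^{-1/2}\wh\Pi D_N\|^2 .
\]
In the mean problem, let $D_N=\kappa_N^{1/2}(\ol X_1-\ol X_2)$. The statistics are
\[
S_N=\|D_N\|^2,\qquad
S^{(1)}_{p,N}=\sum_{k=1}^p\frac{\la D_N,\wh\psi_k\ra^2}{\wh\tau_k},\qquad
S^{(2)}_{p,N}=\sum_{k=1}^p\la D_N,\wh\psi_k\ra^2 .
\]
A statistic may be given any value when an inverse in its definition does not exist.

\subsection{\sc Consistency of the Bootstrap}

The property to be established is
\begin{equation}\label{eq:main}
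\sup_{x\in\RR}\Big|\PP\big(R_N^{\rm boot}\le x\mid{\bf X}_N\big)-\PP_{H_0}\big(R_N\le x\big)\Big|\ \to\ 0\qquad\text{almost surely.}
\end{equation}

\begin{theorem}\label{th:main}
Let the assumptions of Section~\ref{sec:model} hold, and let $\PP_{H_0}$ refer to the null model with error laws $P_1$ and $P_2$. If $\cC_1=\cC_2$, then (\ref{eq:main}) holds for
\begin{itemize}
\item[(i)] $T_N$, if $\cB_1=\cB_2\ne0$;
\item[(ii)] $T^{(G)}_{p,N}$, if the curves are Gaussian or, more generally, if $\cB_1=\cB_2$ and $L\neq0$;
\item[(iii)] $T_{p,N}$, if $L$ is nonsingular.
\end{itemize}
For arbitrary $\cC_1,\cC_2$, and whether or not the data satisfy $\mu_1=\mu_2$, (\ref{eq:main}) holds for
\begin{itemize}
\item[(iv)] $S_N$;
\item[(v)] $S^{(1)}_{p,N}$ and $S^{(2)}_{p,N}$.
\end{itemize}
\end{theorem}

Parts (i)--(v) are Theorems 3.1--3.5 of PS, with convergence in probability strengthened to almost sure convergence. In their discussion of power, PS also apply their results to data with $\cC_1\ne\cC_2$. The error laws of the data then do not form a null model, so $\PP_{H_0}$ has to be specified. The next theorem covers this case.

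\begin{theorem}\label{th:alt}
Let the assumptions of Section~\ref{sec:model} hold, with $\cC_1,\cC_2$ arbitrary, and let $\PP_{H_0}$ refer to the null model in which both error laws are $P_0$. Then (\ref{eq:main}) holds for $T_N$ if $\cB_0\ne0$, for $T^{(G)}_{p,N}$ if $L_0\ne0$, and for $T_{p,N}$ if $L_0$ is nonsingular. For $T_{p,N}$ the limit law is $\chi^2_{p(p+1)/2}$, and $\PP_{H_0}$ may equally be any null model covered by Theorem~\ref{th:main}(iii).
\end{theorem}

\begin{remark}{\rm
The conditions $\cB_1\ne0$ in (i) and $\det L\ne0$ in (iii) are not listed in the statements of PS. The first excludes only errors that equal $\pm v$ for one fixed $v\in{\mathcal H}$. The second is used in their proof, which takes the limiting covariance matrix to be positive definite. Section~\ref{sec:deg} shows that both statements are false if these conditions are dropped. By (\ref{eq:B0}), each condition on $\cB_0$ or $L_0$ in Theorem~\ref{th:alt} follows from the same condition on $\cB$ or $L$.
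}\end{remark}

\begin{remark}{\rm
The assumption $\cB_1=\cB_2$ is used only to obtain $\cB_0=\cB$. By (\ref{eq:B0}), this equality also holds under the null hypothesis whenever $\theta=1/2$. For asymptotically balanced samples, therefore, $\cB\neq0$ suffices in (i) and $L\ne0$ suffices in (ii).
}\end{remark}

\begin{remark}{\rm
In every case above, the proof shows that the bootstrap distribution converges almost surely, so that the critical values stay bounded. The power thus tends to one against each of these alternatives for which $R_N\to\infty$ in probability.
}\end{remark}

\section{{\sc Two Examples}}\label{sec:ex}

This section explains the form of the hypotheses. It is not needed for the proof of the theorems.

\subsection{\sc Degenerate Errors}\label{sec:deg}

Let $n_1=n_2=n$, $p=1$ and $\epsilon_{i,j}=\pm v$ with equal probabilities, where $\|v\|=1$. We identify multiples of $v$ with real numbers. Then $\cC_1=\cC_2=1$, $\cB_1=\cB_2=0$ and $L=0$. We show that the supremum in (\ref{eq:main}) does not tend to zero in probability, either for $T_N$ or for $T_{1,N}$.

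\medskip

Put $W=n(\wh\cC_1-\wh\cC_2)$, so that $T_N=2W^2/n$ and $T_{1,N}=W^2/(2n\wh L)$. Let $a_i=n^{-1/2}\sum_j\epsilon_{i,j}$. Then $a=(a_1,a_2)\Rightarrow(g_1,g_2)$, $W=a_2^2-a_1^2$ and $n\wh\cB_i=4a_i^2(1-a_i^2/n)$. Hence $W=O_P(1)$ and
\[
T_{1,N}\Rightarrow\frac{(g_1^2-g_2^2)^2}{4(g_1^2+g_2^2)} .
\]
Polar coordinates show that this limit has mean $1/4$, so its law is not $\chi^2_1$.

\medskip

Suppose that the supremum in (\ref{eq:main}) tends to zero in probability for one of the two statistics. For each $m$, the probability that $m\le\|a\|\le m+1$ has a positive limit. We can therefore select sample sizes and fixed data sets along which the supremum tends to zero, $\|a\|\to\infty$ and $\|a\|^2/n\to0$. A bootstrap error has the form $\epsilon^*=s-a_I/\sqrt n$, where $s=\pm1$ and $I$ is uniform on $\{1,2\}$. Along the selected sequence,
\[
\eta:=\frac{\sqrt n\,\{(\epsilon^*)^2-1\}}{\|a\|}=-\frac{2sa_I}{\|a\|}+o(1)
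\]
uniformly. Thus $\eta$ is bounded, its mean $-\|a\|/(2\sqrt n)$ tends to $0$, and its variance tends to $2$. The bootstrap group means $\ol\epsilon^*_i$ are $O_P(n^{-1/2})$, so Lindeberg's theorem gives
\[
W^{\rm boot}/\|a\|=n^{-1/2}\sum_{j=1}^n(\eta_{1,j}-\eta_{2,j})+o_P(1)\Rightarrow N(0,4).
\]
In particular $|W^{\rm boot}|\to\infty$ in probability, which is a contradiction in the case of $T_N$. Moreover, $\sqrt n\{(\epsilon^*_{i,j}-\ol\epsilon^*_i)^2-1\}/\|a\|=\eta_{i,j}+o_P(1)$ uniformly in $j$. Taking sample variances gives $n\wh L^{\rm boot}/\|a\|^2\to2$ in probability. Hence $T_{1,N}^{\rm boot}\Rightarrow\chi^2_1$, which is a contradiction in the case of $T_{1,N}$.

\subsection{\sc Unequal Covariance Operators}

Let the curves be Gaussian, $p=1$ and $\sigma_i^2=\la\cC_i\varphi_1,\varphi_1\ra$. By (\ref{eq:limit}) below, the bootstrap limit of $T^{(G)}_{1,N}$ is $c\chi^2_1$, where
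\[
c=\frac{\Var(\la\epsilon_0,\varphi_1\ra^2)}{2\lambda_1^2}=1+\frac{3\theta(1-\theta)(\sigma_1^2-\sigma_2^2)^2}{2\lambda_1^2}.
\]
Under a Gaussian null model the limit is $\chi^2_1$, whereas $c>1$ if $\sigma_1\ne\sigma_2$. Similarly, if $\cB_1=\cB_2$ and $\cC_1\ne\cC_2$, then $\tr\cB_0>\tr\cB_1$. The bootstrap limit of $T_N$ then has a larger mean than the limit under a null model with the same $\cB_1,\cB_2$. So, for data from the alternative, neither of these null models can replace the one in Theorem~\ref{th:alt}.

\section{{\sc Conclusions}}\label{sec:conc}

The statistics of PS are squared norms, and their limit laws can be found without proving weak convergence of the underlying random functions. One inequality for Laplace transforms applies to the data and to both resampling schemes. All it requires of the bootstrap is that the residual moments up to order four converge and that the largest residual is $o(N^{1/4})$, and both facts follow from the strong law of large numbers. The method is specific to quadratic statistics. It does not apply, for instance, to tests based on the supremum norm.

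\section{{\sc Appendix: Proofs}}

Besides Slutsky's lemma and elementary inequalities, we use four standard facts.
\begin{itemize}
\item {\em Strong law.} Averages of independent, identically distributed, integrable random elements of a separable Hilbert space converge almost surely to their mean (Ledoux \& Talagrand (1991, Corollary 7.10)).
\item {\em Continuity theorem.} If $R_N,R$ are nonnegative random variables and $\EE e^{-sR_N}\to\EE e^{-sR}$ for all $s>0$, then $R_N\Rightarrow R$ (Feller (1971, Section XIII.1)).
\item {\em P\'olya's theorem.} Weak convergence to a continuous distribution function is uniform (van der Vaart (1998, Lemma 2.11)).
\item {\em Weyl's inequality.} The $k$-th largest eigenvalues of two nonnegative Hilbert--Schmidt operators $V,V'$ differ by at most $\|V-V'\|$ (Horv\'ath \& Kokoszka (2012, Lemma 2.2)).
\end{itemize}

\begin{lemma}\label{le:laplace}
Let $U=\sum_j\xi_j$ be a finite sum of independent, centred, square integrable random elements of a separable Hilbert space, and let $V_U=\Cov(U)$. For every nonnegative trace class operator $V$,
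\[
\big|\EE e^{-\|U\|^2/2}-\EE e^{-Q(V)/2}\big|\le\sum_j\Big\{\EE\min(\|\xi_j\|^2,\|\xi_j\|^3)+(\EE\|\xi_j\|^2)^2\Big\}+|\tr(V_U-V)|+\|V_U-V\| .
\]
\end{lemma}

\noindent{\bf Proof:} Project on the first $d$ vectors of an orthonormal eigenbasis of $V$. As $d\to\infty$, each term of the inequality converges to its unprojected value, so it is enough to work in $\RR^d$.

Let $g\sim N(0,I_d)$ be independent of the $\xi_j$. By diagonalization, $\la Vg,g\ra$ has the law of $Q(V)$, and
\begin{equation}\label{eq:quad}
\EE\la Mg,g\ra^2=(\tr M)^2+2\|M\|^2\qquad\text{for every symmetric matrix }M .
\end{equation}
Put $s_j=\la\Cov(\xi_j)g,g\ra=\EE[\la g,\xi_j\ra^2\mid g]$. By (\ref{eq:gauss}) and independence,
\[
\EE e^{-\|U\|^2/2}=\EE\prod_j\EE\big[e^{\ii\la g,\xi_j\ra}\mid g\big],\qquad
\EE e^{-\la V_Ug,g\ra/2}=\EE\prod_je^{-s_j/2}.
\]
All factors have modulus at most one, so the products differ by at most the sum of the distances between corresponding factors. We compare both $j$-th factors with $1-s_j/2$. Given $\xi_j$, the variable $\la g,\xi_j\ra$ is $N(0,\|\xi_j\|^2)$. The Taylor bound $|e^{\ii x}-1-\ii x+x^2/2|\le\min(x^2,|x|^3/6)$ therefore gives
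\[
\EE\Big|\EE\big[e^{\ii\la g,\xi_j\ra}\mid g\big]-1+s_j/2\Big|\le\EE\min(\|\xi_j\|^2,\|\xi_j\|^3).
\]
By (\ref{eq:quad}) and $\|\Cov(\xi_j)\|\le\tr\Cov(\xi_j)=\EE\|\xi_j\|^2$, we also have
\[
\EE\big|e^{-s_j/2}-1+s_j/2\big|\le\EE s_j^2/8\le(\EE\|\xi_j\|^2)^2 .
\]
Finally, by (\ref{eq:quad}) again,
\[
\big|\EE e^{-\la V_Ug,g\ra/2}-\EE e^{-\la Vg,g\ra/2}\big|\le\tfrac12\EE|\la(V_U-V)g,g\ra|\le|\tr(V_U-V)|+\|V_U-V\| .
\]
Adding these bounds proves the lemma.\hfill$\Box$

\bigskip

To treat the data and the bootstrap together, let the array $e_{i,j}$ and the limit variables $e_i$, $i=1,2$, denote one of
\[
{\rm(D)}\ \ e_{i,j}=\epsilon_{i,j},\ e_i=\epsilon_i;\qquad
(+)\ \ e_{i,j}=\epsilon^+_{i,j},\ e_i=\epsilon_i;\qquad
(*)\ \ e_{i,j}=\epsilon^*_{i,j},\ e_i=\epsilon_0 .
\]
In cases $(+)$ and $(*)$ the data are held fixed, and all probabilities and expectations refer to the resampling. In every case the $e_{i,j}$ are independent, centred, and identically distributed within each group. Write $\ol e_i=n_i^{-1}\sum_je_{i,j}$. Let $h(x)=x$ in the mean problem and $h(x)=x\otimes x$ in the covariance problem, and put $Y_{i,j}=h(e_{i,j})-\EE h(e_{i,j})$.

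\begin{lemma}\label{le:mom}
Let $f(x)$ be any of $x$, $\|x\|^2$, $x\otimes x$, $\|x\|^4$ and $(x\otimes x)\otimes(x\otimes x)$. In case {\rm(D)}, and for almost every data sequence in cases $(+)$ and $(*)$,
\begin{itemize}
\item[(a)] $\EE f(e_{i,1})\to\EE f(e_i)$;
\item[(b)] $\EE\big[\|Y_{i,1}\|^2\min(1,\|Y_{i,1}\|/\sqrt N)\big]\to0$;
\item[(c)] $n_i^{-1}\sum_jf(e_{i,j}-\ol e_i)\to\EE f(e_i)$ in probability.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} Let $w(x)=(1+\|x\|)^4$. Each $f$ is the diagonal of a multilinear map of norm one and degree at most four. Hence $\|f(x)\|\le w(x)$ and, on expanding,
\begin{equation}\label{eq:shift}
\|f(x-y)-f(x)\|\le\|y\|\,w(x)\qquad\text{for }\|y\|\le1 .
\end{equation}

In case (D), (a) is trivial and (b) follows by dominated convergence. By the strong law, the averages of $w(\epsilon_{i,j})$ and of each $f(\epsilon_{i,j})$ converge almost surely to their means. Fix a data sequence for which they do. Then $\ol e_i\to0$, and (\ref{eq:shift}) gives
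\begin{equation}\label{eq:res}
\frac1{n_i}\sum_{j=1}^{n_i}f(\wh\epsilon_{i,j})\to\EE f(\epsilon_i),\qquad i=1,2,
\end{equation}
which proves (c). Convergence of the averages of $w(\epsilon_{i,j})$ also forces $w(\epsilon_{i,j})/j\to0$. Since $\|\wh\epsilon_{i,j}\|\le2\max_{l\le n_i}\|\epsilon_{i,l}\|$, it follows that $b_N:=\max_{i,j}w(\wh\epsilon_{i,j})=o(N)$.

Now consider the bootstrap for this data sequence. Assertion (a) is (\ref{eq:res}) in case $(+)$, and is the average of (\ref{eq:res}) with weights $n_i/N$ in case $(*)$. In particular, $\EE w(e_{i,1})$ and $\EE\|Y_{i,1}\|^2$ are bounded. Then (b) holds because $\|Y_{i,1}\|\le2b_N^{1/2}=o(\sqrt N)$. Finally,
\[
\EE\Big\|\frac1{n_i}\sum_jf(e_{i,j})-\EE f(e_{i,1})\Big\|^2\le\frac{\EE\,w(e_{i,1})^2}{n_i}\le\frac{b_N}{n_i}\,\EE w(e_{i,1})\to0 .
\]
Thus $n_i^{-1}\sum_jf(e_{i,j})\to\EE f(e_i)$ in probability, and in particular $\ol e_i\to0$ in probability. As $n_i^{-1}\sum_jw(e_{i,j})=O_P(1)$, (c) follows from (\ref{eq:shift}).\hfill$\Box$

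\bigskip

\noindent{\bf Proof of Theorems~\ref{th:main} and~\ref{th:alt}:} Let $R_N$ be a mean statistic, computed in case $(+)$ or in case (D) with $\mu_1=\mu_2$, or a covariance statistic, computed in case $(*)$ or in case (D) with $\cC_1=\cC_2$. In each of these situations $\EE h(e_{1,1})=\EE h(e_{2,1})$, and $R_N$ is unchanged if the curves are replaced by the errors $e_{i,j}$. Put
\[
V=(1-\theta)\Cov(h(e_1))+\theta\Cov(h(e_2)).
\]
In the mean problem $V=\cZ$. In the covariance problem $V=\cB$ in case (D) and $V=\cB_0$ in case $(*)$.

\medskip
\noindent{\bf Step 1: The independent sum.} Let
\[
U_N=\kappa_N^{1/2}\Big(\frac1{n_1}\sum_{j=1}^{n_1}Y_{1,j}-\frac1{n_2}\sum_{j=1}^{n_2}Y_{2,j}\Big),\qquad
V_N=\Cov(U_N)=\frac{n_2}N\Cov(Y_{1,1})+\frac{n_1}N\Cov(Y_{2,1}).
\]
By Lemma~\ref{le:mom}(a) and (\ref{eq:cov}),
\begin{equation}\label{eq:VN}
\|V_N-V\|\to0,\qquad \EE\|U_N\|^2=\tr V_N\to\tr V .
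\end{equation}
In the mean problem $D_N=U_N$. In the covariance problem $D_N=U_N+o_P(1)$, because $\wh\cC_i=n_i^{-1}\sum_jh(e_{i,j})-\ol e_i\otimes\ol e_i$ and $\EE\|\ol e_i\otimes\ol e_i\|=\EE\|e_{i,1}\|^2/n_i=O(1/N)$.

\medskip
\noindent{\bf Step 2: The estimated weights.} Limits in this step are in probability. By Lemma~\ref{le:mom}(c), $\wh\cZ\to\cZ$ in the mean problem, while $\wh\cC_0\to\cC_0$ and $\wh\cB\to V$ in the covariance problem. For $k\le p$, Weyl's inequality gives $\wh\lambda_k\to\lambda_k$ and
\[
\|(\cC_0-\lambda_kI)\wh\varphi_k\|\le2\|\wh\cC_0-\cC_0\|\to0 .
\]
Since $\lambda_k$ is a simple isolated eigenvalue, the component of $\wh\varphi_k$ orthogonal to $\varphi_k$ tends to zero. No statistic depends on the signs of the eigenfunctions, so we may take $\la\wh\varphi_k,\varphi_k\ra\ge0$, and then $\wh\varphi_k\to\varphi_k$. Consequently $\wh\Pi\to\Pi$ and $\wh L\to\Pi V\Pi^T$. When $R_N=T_{p,N}$, this last matrix is nonsingular by hypothesis and (\ref{eq:B0}). In the mean problem, the same argument gives $(\wh\tau_k,\wh\psi_k)\to(\tau_k,\psi_k)$.

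By its definition, each statistic has the form $R_N=\|\wh AD_N\|^2$ with $\wh A$ linear. We have just shown that $\wh A\to A$ in operator norm, where $A$ is the nonrandom map in the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c||c|c}
R_N&Au&R_N&Au\\ \hline
T_N&u/\sqrt{\theta(1-\theta)}&S_N&u\\
T^{(G)}_{p,N}&\big(\la u,\varphi_r\otimes\varphi_m\ra/\sqrt{2\lambda_r\lambda_m}\big)_{r,m\le p}&S^{(1)}_{p,N}&\big(\la u,\psi_k\ra/\sqrt{\tau_k}\big)_{k\le p}\\
T_{p,N}&(\Pi V\Pi^T)^{-1/2}\Pi u&S^{(2)}_{p,N}&\big(\la u,\psi_k\ra\big)_{k\le p}
\end{array}
\]
Since $U_N=O_P(1)$ by (\ref{eq:VN}), it follows that $R_N=\|AU_N\|^2+o_P(1)$.

\medskip
\noindent{\bf Step 3: The limit law.} Fix $t>0$ and apply Lemma~\ref{le:laplace} to the sum $tAU_N$ and the operator $t^2AVA^T$. The summands have norms at most $c\|Y_{i,j}\|/\sqrt N$, with $c\ge1$ independent of $N$. The sum in the bound is therefore at most
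\[
c^4\sum_{i=1}^2\Big\{\EE\big[\|Y_{i,1}\|^2\min(1,\|Y_{i,1}\|/\sqrt N)\big]+\frac{(\EE\|Y_{i,1}\|^2)^2}N\Big\},
\]
which tends to zero by Lemma~\ref{le:mom}(a) and (b). The other two terms are the absolute trace and the norm of $t^2A(V_N-V)A^T$. They tend to zero by (\ref{eq:VN}), because $A$ either is a multiple of the identity or maps into a finite-dimensional space. The continuity theorem and Slutsky's lemma now give
\begin{equation}\label{eq:limit}
R_N\Rightarrow Q(AVA^T).
\end{equation}

\medskip
\noindent{\bf Step 4: Comparison of the limits.} If $AVA^T\ne0$, then $Q(AVA^T)$ is a positive multiple of a $\chi^2_1$ variable plus an independent variable, so its distribution function is continuous. By P\'olya's theorem, (\ref{eq:main}) follows once $AVA^T$ is seen to be nonzero and the same for the null model and the bootstrap.

In (i) and (ii), $\cB_1=\cB_2$ gives $\cB_0=\cB$ by (\ref{eq:B0}), so the two operators agree. They are nonzero because $\cB\ne0$ and $L\ne0$, respectively. Gaussian curves with $\cC_1=\cC_2$ satisfy the general condition in (ii), since then $P_1=P_2$ and the first diagonal entry of $L$ is $\Var(\la\epsilon_1,\varphi_1\ra^2)=2\lambda_1^2>0$. In (iii), $AVA^T$ is the identity matrix of order $p(p+1)/2$ in both cases. In (iv) and (v), $V=\cZ$ in both cases, and $AVA^T$ is $\cZ$, $I_p$ or ${\rm diag}(\tau_1,\ldots,\tau_p)$. Only the first of these can vanish. If it does, all errors are zero and both distributions in (\ref{eq:main}) are the point mass at zero. This proves Theorem~\ref{th:main}.

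For Theorem~\ref{th:alt}, apply case (D) to the model with error laws $(P_0,P_0)$. It has the same $A$ and $V=\cB_0$ as case $(*)$ for the actual data, and the hypotheses make $AVA^T$ nonzero. For $T_{p,N}$ this operator is again the identity matrix, which gives the last assertion.\hfill$\Box$

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Benko, M., H\"ardle, W. \& Kneip, A. (2009). Common functional principal components. {\em Ann. Statist.} {\bf 37}, 1--34.

Bickel, P.J. \& Freedman, D.A. (1981). Some asymptotic theory for the bootstrap. {\em Ann. Statist.} {\bf 9}, 1196--1217.

Billingsley, P. (1995). {\em Probability and Measure}, 3rd ed. New York: Wiley.

Boente, G., Rodriguez, D. \& Sued, M. (2014). Testing equality between several populations covariance operators. arXiv:1404.7080.

Chakraborty, N. \& Das, S. (2026). Berry--Esseen bounds and bootstrap approximations for the Hilbert-space norm of $U$-statistics. arXiv:2608.25463.

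Dehling, H., Sharipov, O.Sh. \& Wendler, M. (2015). Bootstrap for dependent Hilbert space-valued random variables with application to von Mises statistics. {\em J. Multivariate Anal.} {\bf 133}, 200--215.

Feller, W. (1971). {\em An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. New York: Wiley.

Fremdt, S., Steinebach, J.G., Horv\'ath, L. \& Kokoszka, P. (2013). Testing the equality of covariance operators in functional samples. {\em Scand. J. Statist.} {\bf 40}, 138--152.

Gin\'e, E. \& Zinn, J. (1990). Bootstrapping general empirical measures. {\em Ann. Probab.} {\bf 18}, 851--869.

Gonz\'alez-Rodr\'{\i}guez, G. \& Colubi, A. (2017). On the consistency of bootstrap methods in separable Hilbert spaces. {\em Econometrics and Statistics} {\bf 1}, 118--127.

Horv\'ath, L. \& Kokoszka, P. (2012). {\em Inference for Functional Data with Applications}. New York: Springer.

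Ledoux, M. \& Talagrand, M. (1991). {\em Probability in Banach Spaces}. Berlin: Springer.

Panaretos, V.M., Kraus, D. \& Maddocks, J.H. (2010). Second-order comparison of Gaussian random functions and the geometry of DNA minicircles. {\em J. Amer. Statist. Assoc.} {\bf 105}, 670--682.

Paparoditis, E. \& Sapatinas, T. (2014). Bootstrap-based $K$-sample testing for functional data. arXiv:1409.4317.

Paparoditis, E. \& Sapatinas, T. (2016). Bootstrap-based testing of equality of mean functions or equality of covariance operators for functional data. {\em Biometrika} {\bf 103}, 727--733.

Politis, D.N. \& Romano, J.P. (1994). Limit theorems for weakly dependent Hilbert space valued random variables with application to the stationary bootstrap. {\em Statist. Sinica} {\bf 4}, 461--476.

Pouzo, D. (2015). Bootstrap consistency for quadratic forms of sample averages with increasing dimension. {\em Electron. J. Statist.} {\bf 9}; arXiv:1411.2701.

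Ramsay, J.O. \& Silverman, B.W. (2005). {\em Functional Data Analysis}, 2nd ed. New York: Springer.

Schoenberg, I.J. (1938). Metric spaces and positive definite functions. {\em Trans. Amer. Math. Soc.} {\bf 44}, 522--536.

van der Vaart, A.W. (1998). {\em Asymptotic Statistics}. Cambridge: Cambridge University Press.

\endgroup

\end{document}
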